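# Quantum trajectories for arbitrary regularizations in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalczyk and Pawłowski expressed the quantum trajectory of the volume through central moments for two regularizations of flat isotropic loop quantum cosmology. Their method does not apply to the strict Thiemann regularization, in which the universe reaches infinite volume at a finite value of the scalar clock. We treat, in one factor ordering, every regularization whose symbol is a trigonometric polynomial with at most double zeros. The cosmological constant and the self-adjoint extension are arbitrary. We prove that at large scalar momentum the quantum evolution is free transport on a graph, with an error exponentially small in the momentum, for exponentially long times. This gives a closed formula of the same accuracy for regularized volume observables, valid also at infinite volume. For the strict Thiemann model we obtain the central moment expansion to all orders with a remainder bound, and the term that replaces it at the de Sitter transition. With a positive cosmological constant, wave packets in that model split, and the dynamics depends on the extension at leading order.

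## I. Introduction

Loop quantum cosmology (LQC) applies the methods of loop quantum gravity to homogeneous spacetimes, and in its simplest models a bounce replaces the big bang [1, 2]. Like the full theory, it requires the curvature to be rewritten through holonomies, which can be done in many inequivalent ways. Comparing these choices calls for control of the quantum dynamics that is not tied to any one of them.

For the flat universe with a massless scalar field, three prescriptions have been examined closely. The mainstream one is solvable in a suitable factor ordering [2]. The Yang–Ding–Ma (YDM) prescription [3] was analyzed at the quantum level by Kowalczyk and Pawłowski [4]. For the strict Thiemann regularization, Assanioussi, Dapor, Liegener and Pawłowski [5] found a $U(1)$ family of self-adjoint extensions and their eigenfunctions, and checked the effective dynamics numerically. Gallegos, Matos and Morales-Técotl [6] extended the deficiency analysis to arbitrary weights of the Euclidean and Lorentzian terms. They anticipated a $U(2)$ family once a cosmological constant is added, and left the semiclassical dynamics open. The mainstream model with a cosmological constant was studied in [7–9], and symbols of higher degree arise from higher spin representations [10].

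Ref. [4] also introduced an analytic method for the volume trajectory, which expands it in central moments [11] that are constants of motion. The method drops terms of order $1/p_\phi$ and gives no bound on the remainder of the series. It fails for the strict Thiemann regularization, where the mean volume is infinite. Its extension to bounded functions of the volume was posed there as an open problem. Such observables are needed in any case: Kamiński [12] showed that even in the mainstream model no nonzero positive frequency state has finite mean volume at two different times.

Here we solve this problem for a whole class of regularizations. The classically allowed arcs of the connection form the edges of a graph, and infinite volume is its vertex. Theorem 1 identifies the large momentum sector of the quantum theory with free transport on this graph, up to exponentially small errors. Theorem 2 gives the trajectories of regularized volumes with the same accuracy. Theorem 3 expands them in central moments to any order.

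The flat coordinate on the allowed arcs comes from [2, 4, 5, 9]. The link between zeros of a symbol and self-adjointness is known for Sturm–Liouville operators on a circle [13]. We also use momentum operators on graphs [14] and the fact that radial Toeplitz operators on a Bergman space are diagonal [15]. The step that combines these tools is to continue the flat coordinate to complex values of the connection, where the scalar product becomes local and conformally invariant.

Sec. II defines the models, and Sec. III describes the evolution operator and its extensions. Sec. IV reduces the dynamics to the graph. Sec. V derives the trajectories and applies them to particular prescriptions, and Sec. VI concludes. Three technical steps are proved in the appendices.

## II. Regularizations of the flat FLRW model

### A. Kinematics and the evolution operator

We use the variables $(v,b)$ of [4], with volume $V=\alpha|v|$, $\alpha=2\pi\gamma G\hbar\sqrt\Delta$. We work in the sector of symmetric states on the lattice $v\in\nu\mathbb Z$, from which $v=0$ decouples. The gravitational Hilbert space is then $\ell^2(\mathbb N)$, with $\hat V=\alpha\nu\hat n$ and $\hat n=1,2,\dots$. The angle conjugate to $n$ is $\theta=\nu b/2$.

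In the time $t=\beta\phi$, $\beta=\sqrt{12\pi G}$, the constraint reads $-\partial_t^2\Psi=\Theta\Psi$. We consider the operators

$$
\Theta_{nn'}=\sqrt{nn'}\,\frac{n+n'}{2}\,F_{n-n'}+Q_{nn'},\qquad F(\theta)=\sum_{|j|\le d}F_je^{ij\theta}. \tag{2.1}
$$

We assume that the symbol $F$ is real, is positive somewhere, and has real zeros of order at most two. The matrix $Q$ is Hermitian and vanishes unless $n,n'\le n_0$, for some $n_0\ge d$. It accounts for any modification at small volume, including the reflection at $v=0$.

### B. Particular prescriptions

The operators of [2, 4, 5], normalized as in their $b$ representation, have the form (2.1) with

$$
F(\theta)=4\sin^2\tfrac\theta2\,\bigl(1+\sigma\sin^2\tfrac\theta2\bigr)-\lambda,\qquad \lambda=\tfrac1{12}\nu^2\gamma^2\Delta\Lambda , \tag{2.2}
$$

where we have included a cosmological constant $\Lambda$.

| Prescription | $\nu$ | $\sigma$ |
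|---|---|---|
| Mainstream (solvable ordering) | 4 | $0$ |
| Yang–Ding–Ma | 2 | $\gamma^2$ |
| Strict Thiemann | 4 | $-(1+\gamma^2)$ |

For these three the condition on the zeros holds for every $\lambda$. The weighted models of [6] correspond to other values of $\sigma$.

### C. Effective dynamics and its graph

The effective constraint is $k^2=F(\theta)n^2$, with $k=p_\phi/\hbar\beta$, and it gives $d\theta/dt=-\sqrt F$. Motion is confined to the arcs on which $F>0$. On each arc the coordinate $x=\int d\theta/\sqrt F$ decreases at unit rate. We call the range of $x$ an *edge* and write $\theta(x)$ for the inverse function. The effective volume is

$$
n=k/\theta'(x). \tag{2.3}
$$

An edge ends at finite $x$ exactly at a simple zero of $F$. There the volume becomes infinite in finite time. If $F$ has $2m$ simple zeros, there are $m$ finite left ends and $m$ finite right ends. Joining all of them into one vertex gives a graph $\Gamma$. If $F$ has no zeros, $\Gamma$ is a circle.

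For $U\in U(m)$, let $D=-i\partial_x$ act in $L^2(\Gamma)$ on functions that are $H^1$ on each edge and satisfy

$$
\chi^R=U\chi^L . \tag{2.4}
$$

Here $\chi^{L},\chi^R\in\mathbb C^m$ are the values at the left and right ends. This operator is self-adjoint [14]. Inside an edge $(e^{itD}\chi)(x)=\chi(x+t)$. What leaves through the left ends returns through the right ends with amplitudes given by $U$.

## III. Structure of the evolution operator

### A. Operator $\Theta$ in the complex $b$ representation

On the half-cylinder $\mathcal C=\{\theta\in\mathbb C/2\pi\mathbb Z:\operatorname{Im}\theta>0\}$ define

$$
\omega_\psi(\theta)=\sum_{n\ge1}\sqrt{n/\pi}\;\psi_n\,e^{in\theta}. \tag{3.1}
$$

Up to a constant, this is the derivative of the positive-$v$ part of the usual wave function in $b$. For any bounded measurable weight $w$, Parseval's identity gives

$$
\int_{\mathcal C}w(\operatorname{Im}\theta)\,\overline{\omega_\psi}\,\omega_\varphi\,d^2\theta=\sum_n\bar\psi_n\varphi_n\;2n\!\int_0^\infty w(y)e^{-2ny}dy . \tag{3.2}
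$$

With $w=1$, this shows that $\psi\mapsto\omega_\psi$ is unitary onto the Bergman space of square integrable holomorphic functions on $\mathcal C$.

The adjoint of $\Theta$, taken on finite sequences, has the domain $\mathcal D=\{\psi\in\ell^2:\Theta\psi\in\ell^2\}$. Differentiating (3.1) term by term gives

$$
-\bigl(F\omega_\psi'+\tfrac12F'\omega_\psi\bigr)'=\omega_{\Theta\psi}+q_\psi . \tag{3.3}
$$

The term $q_\psi$ is a combination of $e^{ij\theta}$, $1-d\le j\le n_0$, with coefficients linear in $\psi_1,\dots,\psi_{n_0}$. It collects the nonpositive Fourier modes and the contribution of $Q$.

### B. The flat coordinate

By a *box* we mean a rectangle $R=X\times(\tau_1,\tau_2)$ in the plane of $z=x+i\tau$, possibly unbounded, together with an injective holomorphic map $\theta:R\to\mathcal C$. We require that $\theta'^2=F(\theta)$ and that $\operatorname{Im}\theta$ be bounded. The *inner parts* of the box are the sets $X\times(\tau_1+\ell,\tau_2-\ell)$ with $\ell>0$.

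In a box put $u_\psi=\theta'\,\omega_\psi\circ\theta$ and $r_\psi=\theta'\,q_\psi\circ\theta$. This pull-back preserves $L^2$ norms, and we identify functions related by it. Equation (3.3) becomes

$$
\partial_\tau^2u_\psi=-u_\psi''=u_{\Theta\psi}+r_\psi . \tag{3.4}
$$

For $\psi\in\mathcal D$ the right side lies in $L^2(R)$. The interpolation inequality

$$
\|\partial_\tau u\|_{L^2(R)}\le C\bigl(\|u\|_{L^2(R)}+\|\partial_\tau^2u\|_{L^2(R)}\bigr) \tag{3.5}
$$

and holomorphy then give $\|u_\psi\|_{H^2(R)}\le C(\|\psi\|+\|\Theta\psi\|)$. In particular $u_\psi$ is continuous up to the boundary of $R$ and vanishes at infinity.

Appendix A shows that there is $\delta\in(0,1/2)$ with two properties.

- **(G1)** The functions $\theta(x)$ continue holomorphically to $\Gamma\times(0,2\delta)$. The strips over the edges are boxes with disjoint images, and all derivatives of $\theta$ are bounded on them.
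- **(G2)** Let $S$ be the image of $\Gamma\times(0,\delta)$. Then $\mathcal C\setminus S$ is covered by a region $\operatorname{Im}\theta>y_1>0$ and finitely many inner parts of boxes.

### C. Deficiency analysis

For $\psi\in\mathcal D$, the trace of $u_\psi$ at $\tau=0$ is $H^1$ on each edge. Let $c^L(\psi),c^R(\psi)\in\mathbb C^m$ be its values at the finite ends. In Appendix B we prove that $(c^L,c^R)$ maps $\mathcal D$ onto $\mathbb C^{2m}$ and that

$$
\langle\Theta\psi,\varphi\rangle-\langle\psi,\Theta\varphi\rangle=i\bigl(\langle c^R(\psi),c^R(\varphi)\rangle-\langle c^L(\psi),c^L(\varphi)\rangle\bigr). \tag{3.6}
$$

By von Neumann's theory [16], the self-adjoint extensions correspond to the maximal subspaces of $\mathbb C^{2m}$ on which the right side vanishes. They are therefore the restrictions $\Theta_U$ of $\Theta$ to

$$
\{\psi\in\mathcal D:\ c^R(\psi)=Uc^L(\psi)\},\qquad U\in U(m). \tag{3.7}
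$$

This agrees with the cases treated in [4–6]. What we need from it is that, for $\psi$ in the domain of $\Theta_U$, the trace of $u_\psi$ lies in the domain of $D$ with the same $U$.

## IV. Dynamics

Fix $U$. As in [4, 5], the physical Hilbert space is the positive spectral subspace of $\Theta_U$. On it $A=\sqrt{\Theta_U}$ generates the evolution $e^{itA}$, and $\hat p_\phi=\hbar\beta A$. Let $\mathcal H_K$ be the spectral subspace $A\ge K$, with $K$ large.

We write $O(\varepsilon)$ for a quantity bounded in norm by $Ce^{-cK}$ times the norms of the states on which it depends linearly. The constants $C,c>0$ depend only on $F$ and $Q$ and may change from line to line. Powers of $K$ are absorbed into them.

### A. Suppression away from the graph

On sequences supported in $n\le N$, with $N\ge n_0$, the operator $\Theta$ has norm at most $C_0N^2$ and enlarges the support by at most $d$. Hence for $\psi\in\mathcal H_K$ and any integer $j\ge 0$,

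$$
|\psi_n|=|\langle\Theta^jn|\Theta_U^{-j}\psi\rangle|\le\Bigl(\frac{C_0(n+n_0+jd)^2}{K^2}\Bigr)^{j}\|\psi\| . \tag{4.1}
$$

Taking $j=\lfloor c_1K\rfloor$ with $c_1$ small gives $\psi_n=O(\varepsilon)$ for all $n\le c_1K$. It follows that $r_\psi=O(\varepsilon)$ in each of the finitely many boxes we use. By (3.2) it also follows that

$$
\|\omega_\psi\|_{L^2(\operatorname{Im}\theta>y_1)}=\|e^{-y_1\hat n}\psi\|=O(\varepsilon). \tag{4.2}
$$

Until Sec. IV C, assume that $\psi$ has spectral support in $[K,2K]$. In a box let $u(\tau,s)$ be the function $x\mapsto u_{e^{-sA}\psi}(x+i\tau)$, for $s\ge0$. By (3.4) it obeys a wave equation,

$$
(\partial_\tau^2-\partial_s^2)u=r,\qquad \|u(\cdot,s)\|_{L^2(R)}\le e^{-sK}\|\psi\|,\qquad \|r(\cdot,s)\|_{L^2(R)}=O(\varepsilon), \tag{4.3}
$$

uniformly in $s\ge 0$. Integrating it over a characteristic square $\Diamond$ gives

$$
u(\tau,0)=u(\tau+\ell,\ell)+u(\tau-\ell,\ell)-u(\tau,2\ell)-\tfrac12\iint_\Diamond r . \tag{4.4}
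$$

On an inner part, every term on the right is $O(\varepsilon)$ in $L^2$. Together with (4.2) and (G2), this proves

$$
\|\omega_\psi\|_{L^2(\mathcal C\setminus S)}=O(\varepsilon). \tag{4.5}
$$

### B. The wave function near the graph

Now work on $\Gamma\times(0,2\delta)$ and put $g=(\partial_\tau-\partial_s)u$. Since $(\partial_\tau+\partial_s)g=r$, for $0<\tau<\delta$ we have

$$
g(\tau,s)=g(\tau+\delta,s+\delta)-\int_0^\delta r(\tau+s',s+s')\,ds' .
$$

By (3.5) and (4.3), the first term on the right is bounded in $L^2$ by $CK^2e^{-\delta K}\|\psi\|+O(\varepsilon)$. So $g(\cdot,s)=O(\varepsilon)$ in $L^2(\Gamma\times(0,\delta))$.

The same estimate for the state $A\psi$ controls $\partial_sg$, and hence $\partial_\tau g=r-\partial_sg$. The Sobolev inequality in $\tau$ then gives

$$
\sup_{0\le\tau\le\delta,\ s\ge0}\|g(\tau,s)\|_{L^2(\Gamma)}=O(\varepsilon). \tag{4.6}
$$

Define the *graph wave function* of $\psi$ by

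$$
T\psi=u_{(2A)^{-1/2}\psi}\big|_{\tau=0}\in L^2(\Gamma). \tag{4.7}
$$

It lies in the domain of $D$, by Sec. III C. Holomorphy gives $\partial_\tau u=i\partial_xu$. So (4.6) at $\tau=s=0$, applied to $(2A)^{-1/2}\psi$, says that

$$
(DT-TA)\psi=O(\varepsilon). \tag{4.8}
$$

Integrating (4.6) along the segment from $(0,\tau)$ to $(\tau,0)$ gives

$$
u(\tau,0)=T\sqrt{2A}\,e^{-\tau A}\psi+O(\varepsilon),\qquad 0\le\tau\le\delta . \tag{4.9}
$$

Duhamel's formula turns (4.8) into

$$
(e^{itD}T-Te^{itA})\psi=|t|\,O(\varepsilon). \tag{4.10}
$$

Inserting this into the Fourier representation of a function $a\in C_c^\infty(\mathbb R)$, we get

$$
a(D)T\psi-Ta(A)\psi=\|a\|_{H^2}\,O(\varepsilon). \tag{4.11}
$$

Let $a_0$ be a fixed smooth function equal to $1$ on $[1,2]$ and supported in $(1/2,3)$. The choice $a(k)=a_0(k/K)$ shows that $T\psi=a_0(D/K)T\psi+O(\varepsilon)$. In particular

$$
\mathbf 1_{D<K/2}\,T\psi=O(\varepsilon). \tag{4.12}
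$$

Next let $D_+$ be the positive part of $D$, and define $E:L^2(\Gamma)\to L^2(\mathcal C)$ by

$$
(E\chi)(x+i\tau)=\bigl(\sqrt{2D_+}\,e^{-\tau D_+}\chi\bigr)(x)\ \text{ on }S,\qquad E\chi=0\ \text{ elsewhere}. \tag{4.13}
$$

The spectral theorem gives

$$
\|E\chi\|^2=\langle\chi,(1-e^{-2\delta D_+})\chi\rangle . \tag{4.14}
$$

Thus $E$ is a contraction, and it is nearly isometric at large $D$. Use (4.11) with $a(k)=a_0(k/K)\sqrt{2k}\,e^{-\tau k}$ in (4.9), and add (4.5). The result is

$$
\omega_\psi=E\,a_0(D/K)\,T\psi+O(\varepsilon)=ET\psi+O(\varepsilon). \tag{4.15}
$$

### C. Reduction to the graph

The estimates (4.10), (4.12) and (4.15) are linear in $\psi$. For a state in $\mathcal H_K$ with bounded spectral support, split the support into the intervals $[2^jK,2^{j+1}K)$. The errors $e^{-c2^jK}$ are summable, so the three estimates hold for all such states.

By (4.12), (4.14) and (4.15), $\|T\psi\|=\|\psi\|+O(\varepsilon)$. So $T$ and the estimates extend by continuity to all of $\mathcal H_K$. This proves the first three parts of the following statement.

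**Theorem 1.** *For every operator (2.1) satisfying the assumptions of Sec. II A there are $C,c,K_0>0$ with the following property. Put $\varepsilon=Ce^{-cK}$. For every extension $U$, all $K\ge K_0$, $\psi\in\mathcal H_K$ and $t\in\mathbb R$:*

1. $\bigl|\,\|T\psi\|-\|\psi\|\,\bigr|\le\varepsilon\|\psi\|$.
2. $\|Te^{itA}\psi-e^{itD}T\psi\|\le\varepsilon|t|\,\|\psi\|$.
3. $\|\omega_\psi-ET\psi\|_{L^2(\mathcal C)}\le\varepsilon\|\psi\|$.
4. *For every $\chi$ in the spectral subspace $D\ge K$ there is $\psi'\in\mathcal H_{K/2}$ with $\|T\psi'-\chi\|\le\varepsilon\|\chi\|$.*
5. *Every point $k\ge K_0$ of the spectrum of $A$ lies within $Ce^{-ck}$ of the spectrum of $D$, and conversely.*

Parts 4 and 5 are proved in Appendix C. The first three parts cover every physical state of large momentum, with no peakedness assumption. Part 4 shows that every high frequency wave packet on $\Gamma$ is realized. So each of these models has a large semiclassical sector.

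## V. Quantum trajectories

### A. Regularized volume observables

For a bounded measurable function $h$ on $(0,\infty)$, put

$$
f(y)=\int_0^\infty e^{-s}\,h(s/y)\,ds . \tag{5.1}
$$

We consider the observables $f(\hat n/M)$, with a regulator scale $M>0$. The choice $h(y)=e^{-y}$ gives $f(y)=y/(1+y)$. The choice $h=\pi/2-\operatorname{Si}$, where $\operatorname{Si}$ is the sine integral, gives $f=\arctan$, the usual compactified volume [9]. The constants and the functions $y/(y+y_0)$, $y_0>0$, all have the form (5.1) and span a dense subspace of $C[0,\infty]$. So these observables determine the distribution of the volume.

Equation (3.2) gives the exact identity

$$
\langle\psi,f(\hat n/M)\psi\rangle=\int_{\mathcal C}h(2M\operatorname{Im}\theta)\,|\omega_\psi|^2\,d^2\theta . \tag{5.2}
$$

Let $\psi\in\mathcal H_{K/2}$ and $\chi\in L^2(\Gamma)$ be normalized. Write $\langle\cdot\rangle_t$ for the expectation value in $e^{itA}\psi$, and put

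$$
\chi_t=e^{itD}\chi,\qquad Y(x,\tau)=\operatorname{Im}\theta(x+i\tau),\qquad \mathcal E(t)=\|T\psi-\chi\|+(1+|t|)e^{-cK}.
$$

By parts 2 and 3 of Theorem 1, the function $\omega_{e^{itA}\psi}$ differs from $E\chi_t$ by $O(\mathcal E(t))$ in $L^2(\mathcal C)$. Substituting this into (5.2) proves the next result.

**Theorem 2.** *Uniformly in $M$, $U$, $t$ and the states,*

$$
\langle f(\hat n/M)\rangle_t=\int_0^\delta\! d\tau\!\int_\Gamma\! dx\;h\bigl(2MY(x,\tau)\bigr)\,\Bigl|\bigl(\sqrt{2D_+}\,e^{-\tau D_+}\chi_t\bigr)(x)\Bigr|^2+O\bigl(\|h\|_\infty\,\mathcal E(t)\bigr). \tag{5.3}
$$

If $\chi$ is the normalized $T\psi$, or if $\psi$ is obtained from $\chi$ by part 4 of Theorem 1, the error is exponentially small for $|t|\le e^{cK/2}$. This includes the times at which the state crosses the vertex.

The effective dynamics is the leading term of (5.3). To see this, let $h$ also be Lipschitz, let $\chi$ lie in the domain of $D$, and fix $k_*\ge1$. For $k>0$,

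$$
\int_0^\infty\bigl(\sqrt{2k}\,e^{-\tau k}-\sqrt{2k_*}\,e^{-\tau k_*}\bigr)^2d\tau=\frac{2(\sqrt k-\sqrt{k_*})^2}{k+k_*}\le\frac{2(k-k_*)^2}{k_*^2}.
$$

The final bound also holds for $k\le0$, where the first term of the integrand is replaced by zero. So replacing $D_+$ by $k_*$ in (5.3) costs $O(\|(D-k_*)\chi\|/k_*)$. By (G1), $Y=\tau\theta'(x)+O(\tau^3)$ uniformly on $\Gamma$. Setting $M=k_*$ and integrating over $\tau$, we get

$$
\langle f(\hat n/k_*)\rangle_t=\int_\Gamma f\bigl(1/\theta'(x)\bigr)\,|\chi_t(x)|^2dx+O\Bigl(\frac{\|(D-k_*)\chi\|}{k_*}+\frac1{k_*^2}+\mathcal E(t)\Bigr). \tag{5.4}
$$

This is the effective volume (2.3), averaged over the position on the graph.

### B. Expansion in constants of motion

Suppose now that $\Gamma$ is a line: either one doubly infinite edge, or two half-lines meeting at $x=0$. In the second case $U$ is a phase, which we absorb into $\chi$ on one half-line. Then $\chi_t(x)=\chi(x+t)$ on all of $\mathbb R$.

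Let $\chi$ be a Schwartz function whose Fourier transform is supported in $[K,\infty)$. Define

$$
\kappa=\langle\chi,D\chi\rangle,\qquad \xi=\kappa^{-1/2}D^{1/2}\chi,\qquad \mathcal W(x,k)=\frac1{2\pi}\int\hat\xi(k+\tfrac y2)\,\overline{\hat\xi(k-\tfrac y2)}\,e^{ixy}dy .
$$

The Wigner function $\mathcal W$ is supported in $k\ge K$. Multiplying $\hat\xi$ by $e^{-\tau k}$ multiplies $\mathcal W$ by $e^{-2\tau k}$, so $|e^{-\tau D}\xi|^2=\int e^{-2\tau k}\mathcal W\,dk$. With no further approximation, (5.3) becomes

$$
\langle f(\hat n/M)\rangle_t=\kappa\iint\mathcal W(x,k)\,B(x-t,k)\,dx\,dk+O(\|h\|_\infty\mathcal E(t)), \tag{5.5}
$$

$$
B(x,k)=2\int_0^\delta e^{-2k\tau}\,h\bigl(2MY(x,\tau)\bigr)\,d\tau . \tag{5.6}
$$

Let $\bar x,\bar k$ be the mean values of $x,k$ with respect to $\mathcal W$. Introduce the central moments and their absolute versions,

$$
G^{ab}=\iint(k-\bar k)^a(x-\bar x)^b\,\mathcal W,\qquad \mu^{ab}=\iint|k-\bar k|^a|x-\bar x|^b\,|\mathcal W| .
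$$

They are invariant under $e^{itD}$. They differ from the moments of [4] by the weight $D^{1/2}$ in $\xi$. Keeping this weight avoids the commutator expansion that limits the accuracy there to $O(1/p_\phi)$.

Assume that $h$ and all its derivatives are bounded, as in both examples above, and that $M/K$ is bounded. By (G1), $\partial_x^bY=O(\tau)$, so $|\partial_x^b\,h(2MY)|\le C_b(1+M\tau)^b$. On each edge, and for $k\ge K$, we obtain

$$
|\partial_k^a\partial_x^bB|\le C_{ab}K^{-1-a},\qquad kB(x,k)=f\Bigl(\frac{k}{M\theta'(x)}\Bigr)+O(K^{-2}). \tag{5.7}
$$

If there is no vertex, we apply Taylor's theorem about $(\bar x-t,\bar k)$ directly in (5.5).

If there is a vertex, $Y(0,\tau)=0$ on both sides. So $B$ is continuous there, but it has a kink. Extend $B$ from the half-line containing $\bar x-t$ to a $C^p$ function $\tilde B$ with the same derivative bounds, using a reflection of finite order, and expand $\tilde B$. The difference $(B-\tilde B)(x-t,k)$ vanishes unless $|x-\bar x|>|t-\bar x|$. There it is at most $C|x-t|/K\le C|x-\bar x|/K$. This proves the following.

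**Theorem 3.** *Under the above assumptions, for every $p\ge1$ and every $t$ (with $t\neq\bar x$ if there is a vertex),*

$$
\langle f(\hat n/M)\rangle_t=\kappa\sum_{a+b<p}\frac{G^{ab}}{a!\,b!}\,(\partial_k^a\partial_x^bB)(\bar x-t,\bar k)+R_p+O(\mathcal E(t)), \tag{5.8}
$$

$$
|R_p|\le C_p\,\frac\kappa K\Bigl(\sum_{a+b=p}K^{-a}\mu^{ab}+\mathcal V(t)\Bigr). \tag{5.9}
$$

*Here $\mathcal V=0$ if there is no vertex. Otherwise*

$$
\mathcal V(t)=\iint_{|x-\bar x|>|t-\bar x|}|x-\bar x|\,|\mathcal W|\;\le\;\frac{\mu^{0p}}{|t-\bar x|^{p-1}} .
$$

*The constant $C_p$ depends on the model, on $h$ and on the bound for $M/K$, but not on the state, the time or the extension.*

For example, take

$$
\chi(x)=K^{1/4}e^{2iKx}\chi_0\bigl(K^{1/2}(x-x_0)\bigr),\qquad\hat\chi_0\in C_c^\infty , \tag{5.10}
$$

with $\psi$ given by part 4 of Theorem 1. Then $\mu^{ab}=O(K^{(a-b)/2})$. Hence $R_p=O(K^{-p/2})$ for every $p$, provided $t$ stays a fixed distance from the crossing when there is one. Variances follow in the same way whenever $f^2$ also has the form (5.1). For $f=y/(1+y)$ one uses $h(y)=(1-y)e^{-y}$.

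### C. Large regulator

The volume formula of [4] starts from the expression $\langle D^{1/2}\chi_t,\theta'^{-1}D^{1/2}\chi_t\rangle$. Since (5.3) is uniform in $M$, it tells us in what sense this expression is valid.

Let $\Gamma$ be a line, and take a Gaussian weighted profile,

$$
\xi(x)=(K/\pi)^{1/4}e^{2iKx-K(x-x_0)^2/2},\qquad \chi=\sqrt\kappa\,D^{-1/2}\mathbf 1_{D\ge K}\,\xi ,
$$

with $\kappa\asymp K$ fixed by normalization. Let $\psi$ be given by part 4 of Theorem 1. The Gaussian tail at $k<K$ is exponentially small, also after multiplication by $e^{-\tau k}$. So $E\chi_t=\sqrt{2\kappa}\,\xi(z+t)+O(\varepsilon)$ on $S$. Moreover $|\xi(x+i\tau)|^2=|\xi(x)|^2e^{-4K\tau+K\tau^2}$. For fixed $t$, formula (5.3) with $h(y)=e^{-y}$ gives

$$
\Bigl\langle\frac{M\hat n}{M+\hat n}\Bigr\rangle_t=\kappa\int|\xi(x+t)|^2I(x)\,dx+M\,O(\varepsilon),\qquad I(x)=2M\!\int_0^\delta e^{-2MY-4K\tau+K\tau^2}d\tau .
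$$

Suppose $x_0-t$ is not the vertex. Let $X$ be a closed interval centered at $x_0-t$ that avoids the vertex. On $X$ we have $Y\ge c\tau$ and $Y=\tau\theta'+O(\tau^3)$, so $I=1/\theta'+O(K/M)$. Outside $X$ we have $I\le2M\delta$, and the Gaussian weight is exponentially small. Choosing $M=e^{c'K}$ with $c'>0$ small enough, we find

$$
\Bigl\langle\frac{M\hat n}{M+\hat n}\Bigr\rangle_t=\kappa\int_X\frac{|\xi(x+t)|^2}{\theta'(x)}\,dx+O(e^{-c''K}), \tag{5.11}
$$

where $c',c''>0$ and the implied constant may depend on $t$ and $X$. So the expression used in [4] describes the volume with an exponentially large cutoff, with exponentially small error. Away from the crossing this is true for the strict Thiemann model too.

### D. Applications

For the symbols (2.2) with $\lambda=0$, the variable $w=-\cot(\theta/2)$ satisfies

$$
w'^2=w^2+1+\sigma,\qquad \frac1{\theta'}=\frac{1+w^2}{2w'},\qquad\tanh Y=\frac{2\operatorname{Im}w}{1+|w|^2}. \tag{5.12}
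$$

#### 1. Mainstream and Yang–Ding–Ma prescriptions

Here $1+\sigma>0$ and $w=\sqrt{1+\sigma}\,\sinh z$. The graph is a single line, and

$$
\frac1{\theta'}=\frac{(1+\sigma\tanh^2x)\cosh x}{2\sqrt{1+\sigma}},\qquad\tanh Y=\frac{2\sqrt{1+\sigma}\,\cosh x\,\sin\tau}{1+(1+\sigma)(\sinh^2x+\sin^2\tau)} .
$$

The first formula reproduces the volume profiles of [4]. The second, inserted into (5.6), gives all coefficients of (5.8).

#### 2. Strict Thiemann regularization

Here $1+\sigma=-\gamma^2$ and $w=\operatorname{sgn}(x)\,\gamma\cosh z$. The graph consists of two half-lines, and

$$
\frac1{\theta'}=\frac{1+\gamma^2\cosh^2x}{2\gamma|\sinh x|},\qquad\tanh Y=\frac{2\gamma|\sinh x|\sin\tau}{1+\gamma^2(\cosh^2x-\sin^2\tau)} . \tag{5.13}
$$

The first formula is the effective trajectory of [5], with its two bounces and the de Sitter transition at $x=0$. Equations (5.5), (5.6), (5.8) and (5.13) give the quantum trajectory to all orders, which answers the question left open in [4]. The extension enters only through the identification of $\chi$ and through exponentially small terms.

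The term $\mathcal V$ in (5.9) cannot be dropped. By (5.13), $Y$ is even in $x$ and $\partial_xY(0^+,\tau)=2\gamma\tau/(1+\gamma^2)+O(\tau^3)$. Therefore

$$
B(x,k)=\frac{h(0)}k\,(1-e^{-2k\delta})+h'(0)\,\frac{2\gamma}{1+\gamma^2}\,\frac{M|x|}{k^2}+O\Bigl(\frac{x^2}K+\frac{|x|}{K^3}\Bigr).
$$

Insert this into (5.5) and use $\kappa\iint\mathcal W/k=1$. For the states (5.10) and $|t-\bar x|=O(K^{-1/2})$, with $x_0$ fixed, we obtain

$$
\Bigl\langle\arctan\frac{\hat n}M\Bigr\rangle_t=\frac\pi2-\frac{2\gamma}{1+\gamma^2}\,\frac M\kappa\int|x-t|\,|\xi(x)|^2dx+O(K^{-1}). \tag{5.14}
$$

For $M\asymp K$ the middle term is of exact order $K^{-1/2}$. The sum in (5.8) would instead give $\pi/2+O(K^{-1})$ as $t\to\bar x$. At the transition the leading correction is thus governed by an absolute first moment.

#### 3. Nonvanishing cosmological constant

If $F$ has no double zeros, $\Gamma$ is compact. The eigenvalues of $D$ then solve

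$$
\det\bigl(e^{ik\mathbf L}-U\bigr)=0 , \tag{5.15}
$$

where $\mathbf L$ is the diagonal matrix of edge lengths. If $F>0$ everywhere, they solve $e^{ikL}=1$, with $L$ the length of the circle. By part 5 of Theorem 1, these equations locate the large points of the spectrum of $A$ with exponential accuracy. For a single edge they give uniform spacing, as found for the mainstream model in [7, 9].

A new effect appears for the strict Thiemann symbol with $0<\lambda<1/(1+\gamma^2)$. It has four simple zeros $\theta_\pm$ and $2\pi-\theta_\pm$, where

$$
y_\pm=\sin^2\frac{\theta_\pm}2=\frac{1\pm\sqrt{1-(1+\gamma^2)\lambda}}{2(1+\gamma^2)} .
$$

So the extensions form $U(2)$, as anticipated in [6]. The two edges correspond to the arcs $(\theta_-,\theta_+)$ and $(2\pi-\theta_+,2\pi-\theta_-)$, and they have equal length $L$. For small $\lambda$, the zero $\theta_-$ is the de Sitter expansion driven by $\Lambda$, while $\theta_+$ is the emergent de Sitter contraction of Planckian curvature.

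Take a smooth packet $\chi$ of width $K^{-1/2}$ and carrier frequency $2K$, supported inside the first edge. Then $\|(D-2K)\chi\|=O(K^{1/2})$, so $\|\mathbf 1_{D<K}\chi\|=O(K^{-1/2})$. Part 4 of Theorem 1 gives a physical state with $\mathcal E=O(K^{-1/2})$ at bounded times. At a fixed time $s\in(0,L)$ after the packet reaches $\theta_-$, formula (5.4) yields

$$
\langle f(\hat n/2K)\rangle=\sum_{e=1}^2|U_{e1}|^2\,f\Bigl(\frac1{\theta_e'(x_e^R-s)}\Bigr)+O(K^{-1/2}), \tag{5.16}
$$

where $x^R_e$ is the right end of edge $e$.

The two branches have different volumes. For small $s$ the function $\theta_e'$ is asymptotic to $|F'|s/2$, with $F'$ taken at the right end, and

$$
|F'(\theta_\pm)|=4\sqrt{1-(1+\gamma^2)\lambda}\,\sqrt{y_\pm(1-y_\pm)} .
$$

These two values differ because $y_+\ne y_-$ and $y_++y_-<1$. The universe therefore returns from infinite volume in the Planckian de Sitter phase with probability $|U_{11}|^2$, and in the other one with probability $|U_{21}|^2$. Unless one of these vanishes, the volume does not stay sharply peaked, however large $p_\phi$ is.

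## VI. Conclusions

For the operators (2.1), the dynamics at large momentum depends on the regularization through the symbol $F$ and the vertex matrix $U$ only, up to exponentially small terms. The matrix $Q$ drops out. The trajectories of regularized volumes are given by the single integral (5.3).

Compared with [4], the error of order $1/p_\phi$ is replaced by an exponentially small one in the closed formula, and the moment series comes with a remainder bound. The strict Thiemann regularization is included, also at the de Sitter transition. When the graph branches, a single effective trajectory no longer describes the state, and the self-adjoint extension supplies the branching probabilities.

The results have limits. They concern one superselection sector and one factor ordering at large volume, and they exclude zeros of $F$ of order three or more. The observables are bounded, although their cutoff may be exponentially large. The estimates hold for exponentially long times, not for all times, and we have not optimized the exponent $c$. We claim no convergence of the series (5.8).

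## Appendix A: Geometry of the flat coordinate

Let $\theta_0$ be real, and choose the sign so that $\pm F>0$ just to its right. Integrate $d\theta/\sqrt{\pm F}$ as a power series. This gives a holomorphic coordinate $w$, real on the real axis, with $w(\theta_0)=0$ and $w'(\theta_0)>0$, in which the integral equals $w$, $2\sqrt w$ or $a^{-1}\ln w$ with $a>0$. The three forms occur for $F(\theta_0)\neq0$, a simple zero and a double zero, respectively. They are the usual normal forms of the quadratic differential $d\theta^2/F$ [17]. Up to $z\mapsto\pm z+\text{const}$ there are five cases.

1. If $F(\theta_0)>0$, then $z=w$. A small upper half-disc lies in the strip over the edge.
2. If $F(\theta_0)<0$, then $z=-iw$. A small rectangle standing on the real axis is a box, with the axis as a vertical side. Its middle portion is an inner part.
3. At a simple zero, $z=2\sqrt w$ at a left end and $z=2i\sqrt w$ at a right end. A small upper half-disc becomes a quarter-disc in the corner of the strip. The allowed arc is horizontal and the forbidden arc is vertical.
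4. At a double zero with $F\ge0$ nearby, $z=a^{-1}\ln w$. The half-disc is the box $x<x_1$, $0<\tau<\pi/a$. The strips over the two adjacent edge ends are its parts $\tau<2\delta$ and $\tau>\pi/a-2\delta$, which are disjoint if $\delta<\pi/4a$. The part of this box outside $S$ lies in an inner part.
5. At a double zero with $F\le0$ nearby, $z=-ia^{-1}\ln w$. The half-disc is the box $0<x<\pi/a$, $\tau>\tau_1$, and any smaller half-disc is an inner part.

The function $\theta(x)$ solves $\theta''=F'(\theta)/2$, with real data that are bounded modulo $2\pi$. It therefore continues to a strip of uniform width, with bounded derivatives and $|\theta(x+i\tau)-\theta(x)|\le C\tau$. Cases 1, 3 and 4 show that near each real point the strips are mapped injectively into $\mathcal C$. Compactness of the circle gives (G1) for small $\delta$.

With this $\delta$ fixed, every real point has an upper half-neighborhood contained in the union of $S$ and an inner part of a box. Compactness again gives (G2).

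## Appendix B: The boundary form

Choose $y_2$ so that $F$ has no zeros in $0<\operatorname{Im}\theta\le2y_2$. Let $\zeta(\operatorname{Im}\theta)$ be smooth, equal to $1$ below $y_2$ and to $0$ above $2y_2$. For $\psi,\varphi\in\mathcal D$ put $\rho=\overline{u_\psi}u_\varphi$. The local coordinate $z$ is fixed up to $z\mapsto\pm z+\text{const}$, so $\rho$ and the one-form $\partial_\tau\rho\,d\tau$ are defined on the whole collar. Holomorphy gives

$$
\bigl(\overline{u_\psi}\,u_\varphi''-\overline{u_\psi''}\,u_\varphi\bigr)\,dx\wedge d\tau=-i\,d(\partial_\tau\rho\,d\tau).
$$

Write the left side of (3.6) as an integral over $\mathcal C$, split it with $\zeta$ and $1-\zeta$, and use (3.4). Stokes' theorem gives

$$
\langle\Theta\psi,\varphi\rangle-\langle\psi,\Theta\varphi\rangle=-i\oint_{\operatorname{Im}\theta=0}\partial_\tau\rho\,d\tau+\mathcal B(\psi,\varphi). \tag{B.1}
$$

Its use is justified because $u_\psi,u_\varphi\in H^2$, and hence $\rho\in W^{2,1}$, in each box of Appendix A. In particular the infinite ends contribute nothing.

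The remainder $\mathcal B$ has three parts, and each is a bounded form on $\ell^2\times\ell^2$:

- The part with weight $1-\zeta$ is exponentially damped in $n$ by (3.2), while $\Theta$ is banded with polynomially growing entries.
- The terms containing $q_\psi$ or $q_\varphi$ have finite rank.
- The term containing $d\zeta$ is supported in a compact subset of $\mathcal C$.

On allowed arcs $d\tau=0$. On forbidden arcs $\partial_\tau\rho\,d\tau=d\rho$, and $\rho\to0$ at double zeros. The contour integral is therefore the sum of $\rho$ over the left ends of the edges minus its sum over the right ends. So the first term in (B.1) equals the right side of (3.6).

For finite sequences the left side of (B.1) vanishes. So do $c^L$ and $c^R$, because $\theta'=0$ at the ends. Hence $\mathcal B$ vanishes on a dense set, and so it vanishes identically. This proves (3.6).

For surjectivity, let $\theta_j$ be a simple zero and define $\psi$ by

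$$
\omega_\psi=e^{i\theta}\bigl(1-e^{i(\theta-\theta_j)}\bigr)^{-1/2}\in L^2(\mathcal C).
$$

At the corresponding corner, both $\theta'$ and $(1-e^{i(\theta-\theta_j)})^{1/2}$ have a simple zero as functions of $z$. So $u_\psi$ is holomorphic and nonzero there. Elsewhere on the real axis $\omega_\psi$ is smooth. The left side of (3.3) is therefore square integrable near the axis, which gives $\psi\in\mathcal D$. Its boundary value is nonzero at $\theta_j$ and zero at the other simple zeros.

## Appendix C: Physical states from graph states

Let $\eta(\tau)$ be smooth, with $0\le\eta\le1$, equal to $1$ for $\tau\le\delta/2$ and to $0$ near $\delta$. Define a contraction $J:L^2(\Gamma)\to\ell^2$ by letting $\omega_{J\chi}$ be the orthogonal projection of $\eta E\chi$ onto the Bergman space. Let $\chi$ lie in the spectral subspace $D\ge K$.

**The projection changes little.** By Weyl's lemma, the orthogonal complement of the Bergman space is the closure of $\{\partial_\theta\Phi:\Phi\in C_c^\infty(\mathcal C)\}$. The function $E\chi$ is holomorphic in $S$, so integration by parts in the coordinate $z$ gives

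$$
|\langle\partial_\theta\Phi,\eta E\chi\rangle|\le\tfrac12\|\Phi\|_{L^2(dx\,d\tau)}\,\|\eta'E\chi\| .
$$

Since $\Phi$ vanishes at $\tau=0$ and the Dirichlet integral is conformally invariant,

$$
\|\Phi\|_{L^2(dx\,d\tau)}\le\delta\|\nabla\Phi\|_{L^2(\mathcal C)}=2\delta\|\partial_\theta\Phi\|_{L^2(\mathcal C)} .
$$

Both $\eta'E\chi$ and $(1-\eta)E\chi$ are $O(\varepsilon)$. Hence

$$
\omega_{J\chi}=\eta E\chi+O(\varepsilon)=E\chi+O(\varepsilon),\qquad\|J\chi\|=\|\chi\|+O(\varepsilon). \tag{C.1}
$$

The set $S$ lies below some height $y_3$. By (3.2) and (C.1), $e^{-y_3\hat n}J\chi=O(\varepsilon)$, so $(J\chi)_n=O(\varepsilon)$ for $n\le n_0$. The polynomial $q_\varphi$ contains no modes above $n_0$. Integrating over $\operatorname{Im}\theta<y_3$, we conclude that

$$
\int_{\mathcal C}\overline{q_\varphi}\,\eta E\chi=O(\varepsilon). \tag{C.2}
$$

**The map intertwines the generators.** Now let $\chi$ have spectral support in $[K,2K]$, and put $\mathcal G(\tau)=\sqrt{2D}\,e^{-\tau D}\chi$. For $\varphi$ in the domain of $\Theta_U$ write $u=u_\varphi$. By (3.4) and (C.2),

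$$
\langle\Theta_U\varphi,J\chi\rangle=\int_0^\delta\langle\partial_\tau^2u,\eta\mathcal G\rangle_{L^2(\Gamma)}\,d\tau+O(\varepsilon).
$$

Integrate by parts twice in $\tau$. The boundary term is $\langle Du(0),\mathcal G(0)\rangle-\langle u(0),D\mathcal G(0)\rangle$. It vanishes because both $u(0)$ and $\mathcal G(0)$ satisfy (2.4). The terms with derivatives of $\eta$ are $O(\varepsilon)$, and what remains is $\langle\varphi,JD^2\chi\rangle$.

All the errors are bounded by a multiple of $\|\varphi\|$, and $\Theta_U$ is self-adjoint. So $J\chi$ lies in its domain, and

$$
(\Theta_UJ-JD^2)\chi=O(\varepsilon). \tag{C.3}
$$

**Part 4 of Theorem 1.** Repeat the argument leading to (4.12), with $\Theta_U$, $D^2$ and $J$ in place of $D$, $A$ and $T$. It gives $\mathbf 1_{\Theta_U<K^2/4}\,J\chi=O(\varepsilon)$. Dyadic summation extends this to the whole subspace $D\ge K$.

Put $\psi'=\mathbf 1_{\Theta_U\ge K^2/4}\,J\chi$. By (C.1) and part 3 of the theorem, $E(T\psi'-\chi)=O(\varepsilon)$. By (4.12), $T\psi'-\chi$ lies in the subspace $D\ge K/4$ up to $O(\varepsilon)$. On that subspace $E$ is bounded below by (4.14). Hence $T\psi'-\chi=O(\varepsilon)$.

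**Part 5 of Theorem 1.** Let $k$ lie in the spectrum of $A$, and set $K=2k/3$. Take a normalized $\psi$ with spectral support in an arbitrarily short interval around $k$. By (4.8) and part 1, $T\psi$ has norm close to $1$ and $\|(D-k)T\psi\|\le Ce^{-ck}$. So $k$ lies within $Ce^{-ck}$ of the spectrum of $D$. The converse follows in the same way from (C.1) and (C.3).
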